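\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Positivity of Schur forms in rank three]{A short proof of the positivity of Schur forms for Griffiths positive bundles of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan proved that positive linear maps between spaces of $3\times3$ matrices have positive double mixed discriminant, and that Griffiths positive bundles of rank three on threefolds have weakly positive Schur forms. We give a short, self-contained proof of both statements. Up to sign, the second and third Chern forms of a trace-free matrix are its Segre forms. One Gaussian integral and one minimization then suffice for the whole theorem. The argument also covers the Schur forms of degree at most three in higher rank and dimension.
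\end{abstract}

\maketitle

\section*{Introduction}

Positive curvature of a vector bundle is expected to be reflected in the signs of its characteristic forms. For a Hermitian holomorphic vector bundle $(E,h^E)$ of rank $r$ on a complex manifold $X$, with Chern curvature $R^E$, the Chern forms $c_k=c_k(E,h^E)$ and the \emph{Schur forms} $P_\lambda$ are given by
\[
\det\Bigl(\mathrm{Id}_E+t\,\frac{\sqrt{-1}}{2\pi}R^E\Bigr)=\sum_k c_kt^k,
\qquad
P_\lambda=\det(c_{\lambda_i-i+j})_{1\le i,j\le r},
\]
where $r\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. We omit the zero parts of $\lambda$ and write wedge products of even forms as ordinary products. For $r\ge3$, the Schur forms of degrees one, two and three are
\begin{equation}\label{eq:list}
\begin{aligned}
P_{(1)}&=c_1, & P_{(1,1)}&=c_1^2-c_2, & P_{(1,1,1)}&=c_1^3-2c_1c_2+c_3,\\
P_{(2)}&=c_2, & P_{(3)}&=c_3, & P_{(2,1)}&=c_1c_2-c_3.
\end{aligned}
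\end{equation}
The first row consists of the signed Segre forms. By Fulton--Lazarsfeld \cite{FL}, the Schur classes of ample bundles are numerically positive. The pointwise problem is the following.

\begin{que}[Griffiths \cite{Gri}]\label{que}
Does Griffiths positivity of $(E,h^E)$ force its Schur forms of degree at most $\dim X$ to be weakly positive?
\end{que}

Griffiths \cite{Gri} treated $c_2$ in rank two, and G\"uler \cite{Gul} the signed Segre forms. For semipositive bundles, Fagioli \cite{Fag} obtained weak nonnegativity of $c_2$ in every rank and of $c_1c_2-c_3$ in rank three.

Finski \cite{Fin} turned Question~\ref{que} into a problem about matrices. Let $V,W$ be Hermitian spaces of dimension $r$. Call a linear map $H:\End(V)\to\End(W)$ \emph{positive} if $H(A)$ is positive definite whenever $A\ne0$ is positive semidefinite. Write $\mathrm D=\mathrm D_V:\End(V)^{\otimes r}\to\C$ for the mixed discriminant, the symmetric multilinear form with $\mathrm D(A,\dots,A)=\det A$, and $\mathrm D_V^*$ for its dual under the trace pairing. Finski asked whether the \emph{double mixed discriminant} $\mathrm D_W\circ H^{\otimes r}\circ\mathrm D_V^*$ of a positive map is a positive number. Wan \cite{Wan} answered both questions affirmatively when the rank and the dimension are three. Du \cite{Du} has since given counterexamples to both for every $r\ge9$.

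\medskip
\noindent\textbf{Main results.}
We give a simpler proof of Wan's theorem \cite[Theorem~0.3]{Wan}.

\begin{thm}[Wan]\label{thm:main}
Suppose that the matrices $B_{i\bar j}\in M_3(\C)$, $1\le i,j\le3$, are such that $\sum_{i,j}B_{i\bar j}\xi^i\overline{\xi^j}$ is positive definite for all $\xi\in\C^3\setminus\{0\}$. Then
\[
\Phi:=\sum_{\sigma\in S_3}\sgn(\sigma)\,
\mathrm D\bigl(B_{1\overline{\sigma(1)}},B_{2\overline{\sigma(2)}},B_{3\overline{\sigma(3)}}\bigr)>0.
\]
Hence $\mathrm D_W\circ H^{\otimes3}\circ\mathrm D_V^*>0$ for each positive map $H$ with $\dim V=\dim W=3$. Furthermore, on a complex threefold, every Schur form of a Griffiths positive bundle of rank three is weakly positive.
\end{thm}

A few more lines give the next statement, which contains Wan's result on $c_3$ in higher rank \cite[Theorem~0.5]{Wan}.

\begin{thm}\label{thm:any}
If $(E,h^E)$ is Griffiths positive of rank $r\ge3$ and $\dim X\ge3$, then all six forms in \eqref{eq:list} are weakly positive.
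\end{thm}

\noindent\textbf{Proof idea and organization of the paper.}

\smallskip
\noindent\textit{Proof idea.}
We compute in the commutative algebra of even forms. The Segre forms of a matrix $\Theta$ of $(1,1)$-forms are averages of the powers of $v^*\Theta v$ over unit vectors $v$. If $c_1=0$, then \eqref{eq:list} gives $c_2=-P_{(1,1)}$ and $c_3=P_{(1,1,1)}$. So the same averages, applied to the trace-free part of $\Theta$, compute $\det\Theta$. In a frame that minimizes $(\tr\Theta)^3$, the integrand is positive by the inequality $4ab\le(a+b)^2$. The remaining form $c_1c_2-c_3$ is itself a determinant, that of the positive matrix $c_1I-\Theta$.

\smallskip
\noindent\textit{Relation to earlier work.}
The only earlier proof that we know is Wan's. We keep his plan for the determinant: normalize, average over a sphere, and estimate eigenvalues. Our formula \eqref{eq:three} is equivalent to \cite[Lemma~2.9]{Wan} with the roles of $V$ and $W$ exchanged. The savings are as follows.
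\begin{itemize}
\item Wan derives that formula from the projector onto symmetric tensors, mixed moment identities and a trace expansion of mixed discriminants. None of these is needed here, because the formula follows at once from the one for Segre forms.
\item He normalizes by Gurvits' operator scaling theorem \cite{Gur}, and computes how $\Phi$ transforms. We use one first variation and the multiplicativity of the determinant. The minimization is the familiar variational approach to scaling; see \cite{Gur,Ide}.
\item For the Schur forms he invokes the theorems of Finski, G\"uler and Fagioli, the last two proved by pushforward from projective and flag bundles. He then twists by a line bundle to obtain strict inequalities. Here every Schur form is a Segre form or a sum of determinants of positive matrices, and strictness is automatic.
\end{itemize}
No result from the literature is assumed below; the citations only give credit.

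\smallskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec1} contains the definitions and the formula for Segre forms. Section~\ref{sec2} proves the determinant inequality and then the two theorems.

\section{Positive forms and positive matrices of forms}\label{sec1}

\subsection{Notions of positivity}
Let $U$ be a complex vector space of dimension $n$. A real $(p,p)$-form $u$ on $U$ is \emph{weakly positive} if $u\wedge(\sqrt{-1})^{(n-p)^2}\beta\wedge\bar\beta$ is a positive volume form for every nonzero product $\beta=\beta_1\wedge\dots\wedge\beta_{n-p}$ of $(1,0)$-forms. Completing the $\beta_j$ to a basis of $U^*$ shows that this sign is the sign of $u$ on $\bigcap_j\ker\beta_j$. Thus $u$ is weakly positive exactly when it restricts to a positive volume form on every $p$-dimensional subspace. On a manifold the condition is imposed at each point.

\begin{defn}
An $r\times r$ matrix $\Theta=(\theta_{ij})$ of $(1,1)$-forms on $U$ is \emph{positive} if
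\[
\theta_v:=v^*\Theta v=\sum_{i,j}\bar v_i\theta_{ij}v_j
\]
is a positive definite real $(1,1)$-form for each $v\in\C^r\setminus\{0\}$. A bundle $(E,h^E)$ is \emph{Griffiths positive} if, at every point, the matrix of $\frac{\sqrt{-1}}{2\pi}R^E$ in a unitary frame is positive.
\end{defn}

Positivity of $\Theta$ passes to its principal submatrices, to its restrictions to subspaces of $U$, and to $g^*\Theta g$ for $g\in GL_r(\C)$.

\subsection{Segre forms}
Let $A$ be an $r\times r$ matrix over a commutative $\C$-algebra, such as the algebra of even forms on $U$. Define $c_k(A)$ and $s_k(A)$ by
\[
\det(I+tA)=\sum_kc_k(A)t^k,\qquad \det(I-tA)^{-1}=\sum_ks_k(A)t^k.
\]
Then $c_k(A)$ is the sum of the principal $k\times k$ minors of $A$, and
\begin{equation}\label{eq:segre}
s_1=c_1,\qquad s_2=c_1^2-c_2,\qquad s_3=c_1^3-2c_1c_2+c_3.
\end{equation}
Let $\mu$ be the uniform probability measure on the unit sphere of $\C^r$. The next formula is classical; for its use with Segre forms see Diverio \cite{Div}.

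\begin{lemma}\label{lem:segre}
For every $k\ge0$,
\[
s_k(A)=\binom{r+k-1}{k}\int(v^*Av)^k\,d\mu(v).
\]
\end{lemma}

\begin{proof}
Both sides are complex polynomials in the entries of $A$, so it suffices to compare them on Hermitian matrices $A\in M_r(\C)$. For small real $t$, diagonalizing $A$ gives
\[
\det(I-tA)^{-1}=\pi^{-r}\int_{\C^r}e^{-|z|^2}e^{t\,z^*Az}\,dz.
\]
Take the coefficient of $t^k$, write $z=|z|v$, and use $\pi^{-r}\int_{\C^r}e^{-|z|^2}|z|^{2k}\,dz=\frac{(r+k-1)!}{(r-1)!}$.
\end{proof}

\section{Positivity of determinants and Schur forms}\label{sec2}

\subsection{Determinants in ranks two and three}
The case $r=2$ of the following proposition is due to Griffiths and the case $r=3$ to Wan. We prove them together.

\begin{prop}\label{prop:det}
Let $r\in\{2,3\}$, and let $\Theta$ be a positive $r\times r$ matrix of $(1,1)$-forms on a space of dimension $r$. Then $\det\Theta$ is a positive volume form.
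\end{prop}

\begin{proof}
By compactness there is a positive definite $(1,1)$-form $\eta$ with $\theta_v\ge|v|^2\eta$ for all $v$. Summing over the columns of a matrix $g$ gives $\tr(g^*\Theta g)\ge\tr(g^*g)\,\eta$. So the volume form $(\tr(g^*\Theta g))^r$ tends to infinity with $g$, and attains a minimum on $SL_r(\C)$. Replacing $\Theta$ by $g^*\Theta g$ with $g\in SL_r(\C)$ does not change the determinant, so we may assume that the minimum is at $g=I$. Write
\[
\Theta=\omega I+T,\qquad \omega=\tfrac1r\tr\Theta>0,\qquad \tr T=0.
\]

For a unit vector $v$, let $t_1,\dots,t_r$ be the eigenvalues of the real form $\tau_v:=v^*Tv=\theta_v-\omega$ with respect to $\omega$. Along the curve $g=\exp\bigl(\frac\varepsilon2(vv^*-\frac1rI)\bigr)$, $\varepsilon\in\mathbb R$, which lies in $SL_r(\C)$, we have
\[
\tr(g^*\Theta g)=r\omega+\varepsilon\tau_v+O(\varepsilon^2).
\]
Minimality therefore gives $\omega^{r-1}\tau_v=0$. Since also $\theta_v>0$,
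\begin{equation}\label{eq:eig}
t_1+\dots+t_r=0,\qquad t_j>-1\quad\text{for all }j.
\end{equation}

As $c_1(T)=0$, \eqref{eq:segre} gives $c_2(T)=-s_2(T)$ and $c_3(T)=s_3(T)$. We insert these into $\det\Theta=\sum_k\omega^{r-k}c_k(T)$ and apply Lemma~\ref{lem:segre}. If $r=2$, then $\tau_v^2=-t_1^2\omega^2$, and
\[
\det\Theta=\int(\omega^2-3\tau_v^2)\,d\mu\ge\omega^2>0.
\]
If $r=3$, then $\tau_v^3=t_1t_2t_3\,\omega^3$ and $6\omega\tau_v^2=2\sum_{i<j}t_it_j\,\omega^3=-\sum_jt_j^2\,\omega^3$, so
\begin{equation}\label{eq:three}
\det\Theta=\int(\omega^3-6\omega\tau_v^2+10\tau_v^3)\,d\mu
=\omega^3\int\bigl(1+t_1^2+t_2^2+t_3^2+10\,t_1t_2t_3\bigr)\,d\mu.
\end{equation}
The last integrand is clearly positive where $t_1t_2t_3\ge0$. Elsewhere, \eqref{eq:eig} shows that the eigenvalues are $a,b,-m$ with $a,b>0$ and $m=a+b<1$. Then $ab\le m^2/4$ and $a^2+b^2\ge m^2/2$, so the integrand is at least
\[
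1+\tfrac32m^2-\tfrac52m^3\ \ge\ 1-m^2\ >\ 0.\qedhere
\]
\end{proof}

\subsection{The case of rank three}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The double mixed discriminant.} For $B=(b_{pq})\in M_3(\C)$ put $[B]=\sqrt{-1}\sum_{p,q}b_{pq}\,dz^p\wedge d\bar z^q$. Then $[B]^3=(\det B)[I]^3$, and by polarization
\[
[B_1][B_2][B_3]=\mathrm D(B_1,B_2,B_3)\,[I]^3.
\]
Hence the matrix $\Theta=([B_{i\bar j}])$ has determinant $\Phi\,[I]^3$. The hypothesis, with $\xi=\bar v$, says that $\Theta$ is positive. So $\Phi>0$ by Proposition~\ref{prop:det}.

Given a positive map $H$, choose orthonormal bases and let $B_{i\bar j}=H(E_{ij})$ be the images of the matrix units. They satisfy the hypothesis, because $\sum B_{i\bar j}\xi^i\overline{\xi^j}=H(\xi\xi^*)$. Polarizing the Leibniz formula for the determinant gives
\[
\mathrm D_V^*(1)=\frac16\sum_{\sigma,\rho\in S_3}\sgn(\sigma\rho)\,
E_{\sigma(1)\rho(1)}\otimes E_{\sigma(2)\rho(2)}\otimes E_{\sigma(3)\rho(3)}.
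\]
Since $\mathrm D_W$ is symmetric, $\mathrm D_W\circ H^{\otimes3}\circ\mathrm D_V^*(1)=\Phi>0$.

\smallskip
\emph{The Schur forms.} Let $\Theta$ now be the matrix of $\frac{\sqrt{-1}}{2\pi}R^E$ in a unitary frame at a point. To test a form of degree $k$ in \eqref{eq:list}, restrict $\Theta$ to a $k$-dimensional subspace of the tangent space.
\begin{enumerate}
\item[(i)] The forms in the first row are the $s_k(\Theta)$. They are positive by Lemma~\ref{lem:segre}, because $\theta_v^k>0$.
\item[(ii)] For $k=2,3$, the form $c_k$ is the sum of the principal $k\times k$ minors of $\Theta$ (this reduction is also used in \cite{Fag,Wan}). Each minor is positive by Proposition~\ref{prop:det}.
\item[(iii)] Evaluating the characteristic polynomial of $\Theta$ at $c_1$ gives
\[
c_1c_2-c_3=\det(c_1I-\Theta),
\]
which is the classical formula for $c_3(\Lambda^2E)$. If $v,v',v''$ is an orthonormal basis of $\C^3$, then $v^*(c_1I-\Theta)v=\theta_{v'}+\theta_{v''}>0$. Thus $c_1I-\Theta$ is positive, and Proposition~\ref{prop:det} applies again.\qedhere
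\end{enumerate}
\end{proof}

\subsection{The case of higher rank}
Only step (iii) used that the rank is three. To replace it, we borrow Fagioli's idea \cite{Fag} of integrating rank-two determinants against positive forms.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
By (i) and (ii), it remains to treat $c_1c_2-c_3$ on a three-dimensional space. Complete a unit vector $v=v_1$ to an orthonormal basis $v_1,\dots,v_r$ and set $\theta'_{ij}=v_i^*\Theta v_j$. The form
\[
\gamma_v:=v^*(c_1\Theta-\Theta^2)v=\sum_{j=2}^r(\theta'_{11}\theta'_{jj}-\theta'_{1j}\theta'_{j1})
\]
is weakly positive by Proposition~\ref{prop:det}. Since $\theta_v$ is a sum of nonzero forms $\sqrt{-1}\,\beta\wedge\bar\beta$, it follows that $\theta_v\gamma_v>0$. Polarizing the case $k=2$ of Lemma~\ref{lem:segre} gives
\[
r(r+1)\int(v^*Av)(v^*Bv)\,d\mu=\tr A\,\tr B+\tr(AB).
\]
Taking $A=\Theta$ and $B=c_1\Theta-\Theta^2$, and using Newton's identity for $\tr\Theta^3$, we obtain
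\[
0<r(r+1)\int\theta_v\gamma_v\,d\mu=c_1^3-\tr\Theta^3=3(c_1c_2-c_3).\qedhere
\]
\end{proof}

\begin{thebibliography}{Wan26}

\bibitem[Div16]{Div}
S.~Diverio, \emph{Segre forms and Kobayashi--L\"ubke inequality}, Math. Z. \textbf{283} (2016), 1033--1047; arXiv:1503.02512.

\bibitem[Du26]{Du}
Y.-H.~Du, \emph{Griffiths positivity does not imply positivity of the top Chern form}, preprint (2026), arXiv:2610.05931.

\bibitem[Fag22]{Fag}
F.~Fagioli, \emph{A note on Griffiths' conjecture about the positivity of Chern--Weil forms}, Differential Geom. Appl. \textbf{81} (2022), 101848; arXiv:2012.12815.

\bibitem[Fin22]{Fin}
S.~Finski, \emph{On characteristic forms of positive vector bundles, mixed discriminants, and pushforward identities}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1539--1579; arXiv:2009.13107.

\bibitem[FL83]{FL}
W.~Fulton and R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. (2) \textbf{118} (1983), 35--60.

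\bibitem[Gri69]{Gri}
P.~A.~Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 185--251.

\bibitem[G\"ul12]{Gul}
D.~G\"uler, \emph{On Segre forms of positive vector bundles}, Canad. Math. Bull. \textbf{55} (2012), 108--113.

\bibitem[Gur04]{Gur}
L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem[Ide16]{Ide}
M.~Idel, \emph{A review of matrix scaling and Sinkhorn's normal form for matrices and positive maps}, preprint (2016), arXiv:1609.06349.

\bibitem[Wan26]{Wan}
X.~Wan, \emph{Positivity of the third Chern form for Griffiths positive vector bundles}, preprint (2026), arXiv:2601.10424.

\end{thebibliography}

\end{document}
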